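\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Ubar}{\overline{U}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
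\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Abel--Jacobi maps and graphs of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work of Schoen suggests that the $\ell$-adic Abel--Jacobi maps of a smooth
projective variety over $\overline{\F}_p$ are surjective. We prove
surjectivity, in any codimension and without the Tate conjecture, on the
cohomology coming from the adjoint of an irreducible motivic local system
on a curve. The cycles are graphs of Frobenius. This settles the question
for Kuga--Sato varieties of every weight and for general hypersurfaces
$f(x)=\alpha f(y)+\beta$ of every odd dimension, when $p$ is odd and prime
to the degree. For these hypersurfaces, and for a Zariski dense set of
hypersurfaces $f(x)=g(y)$, we also prove the strong integral Tate conjecture
over a finite field, away from $p$ and the degree. The question for
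arbitrary varieties remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Abel--Jacobi maps are the main tool for studying algebraic cycles which are
homologically trivial. For divisors they are surjective. Over $\C$ this
fails badly in higher codimension: as Griffiths showed \cite{Griffiths},
only countably many points of the transcendental quotient of an
intermediate Jacobian come from cycles.

Over the algebraic closure of a finite field, Schoen \cite{Schoen95,
Schoen99} found the opposite behavior. In odd characteristic and dimension
at most 4, he deduced from the Tate conjecture that the $\ell$-adic
Abel--Jacobi maps are surjective for almost all $\ell$. He also proved
surjectivity unconditionally for certain threefolds built from fiber squares
of elliptic surfaces. Recently Scavia and Suzuki \cite{SS26} sharpened his
method and treated the cube of the Fermat cubic, and Tian and Xu
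\cite{TianXu} treated one-cycles on separably rationally connected
varieties. All of these unconditional results concern cohomology which comes
from curves or threefolds. The difficulty in going further is that Schoen's
method needs certain Tate classes on the fibers of a pencil to be algebraic.

Here we prove surjectivity in arbitrary codimension for a class of varieties
on which the required Tate classes are algebraic for a simple reason: they
are graphs of Frobenius.

We need some notation. Let $\F$ be a finite field of characteristic $p$, let
$k$ be an algebraic closure, and let $\ell\neq p$ be a prime. A bar denotes
base change from $\F$ to $k$. For $X$ smooth and projective over $\F$ there
are a cycle class map and an Abel--Jacobi map
\begin{align*}
\cl^r&:\CH^r(X)\otimes\Zl\to H^{2r}(X,\Zl(r)),\\
AJ^r&:\CH^r(\Xbar)_{\hom}\to H^{2r-1}(\Xbar,\Zl(r))\otimes\Ql/\Zl,
\end{align*}
which we review in \ref{ss:AJ}. The target of $\cl^r$ is the cohomology of
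$X$ itself, not of $\Xbar$. Surjectivity of $\cl^r$ is known as the strong
integral Tate conjecture; it fails for some $X$ and $\ell$ \cite{SS24}.

Our first examples are hypersurfaces. Fix $m\ge2$ and $d\ge3$ with
$p\nmid2d$. Call a polynomial $f(x_1,\dots,x_m)$ of degree $d$
\emph{Morse} if its leading form defines a smooth hypersurface in
$\P^{m-1}$, its critical points over $k$ are non-degenerate, and they have
distinct critical values. A general polynomial is Morse.

\begin{thm}\label{thm:hyp}
Let $f$ be a Morse polynomial of degree $d$ over $\F$, with set of critical
values $\Delta$, and let $\phi(t)=\alpha t+\beta$ with $\alpha\in\F^\times$
and $\beta\in\F$. Assume that $\phi(\Delta)\cap\Delta=\emptyset$ and that no
power of $\phi$ other than the identity preserves $\Delta$. Let
$X\subset\P^{2m}$ be the smooth hypersurface with affine equation
\[
f(x_1,\dots,x_m)=\alpha f(y_1,\dots,y_m)+\beta .
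\]
\begin{enumerate}
\item[(a)] If $\ell\nmid pd$, then $\cl^r$ is surjective for all $r$.
\item[(b)] For every $\ell\neq p$, the map $AJ^r$ is surjective for all $r$.
\item[(c)] Fix $\phi\neq\mathrm{id}$ and suppose $d\ge2m+1$. For $f$ in a
dense open subset of the space of polynomials of degree $d$ over $k$, the
hypotheses hold over any finite field of definition, and the Griffiths group
$\Griff^m(\Xbar)$ has $\Ql/\Zl$ as a quotient for every $\ell\neq p$.
\end{enumerate}
\end{thm}

The proof of (c) shows that Frobenius over $\F_q$ has an eigenvalue on
$H^{2m-1}(\Xbar,\Ql)$ which is not divisible by $q$. Thus this group is not
generated, through correspondences, by cohomology of lower degree, and for
$m\ge3$ the theorem cannot be obtained that way from results on threefolds.

A first variant replaces $\phi$ by an automorphism of the ground field. The
conclusion then concerns one finite field, but the hypersurfaces obtained
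are dense among all those with separated variables.

\begin{thm}\label{thm:herm}
Let $\F=\F_{q^2}$, let $\sigma$ be its involution, and let $f$ be a Morse
polynomial of degree $d$ over $\F$ having no critical value in common with
$f^\sigma$. Let $X\subset\P^{2m}$ be the hypersurface over $\F$ with affine
equation $f(x)=f^\sigma(y)$. Then $\cl^r$ is surjective for all $r$ and all
$\ell\nmid pd$. As $q$ runs through the powers of $p$, these pairs
$(f,f^\sigma)$ are Zariski dense in the space of all pairs of polynomials of
degree $d$ in $m$ variables over $k$.
\end{thm}

A second application extends Schoen's unconditional theorem from fiber
squares of elliptic surfaces to all fiber powers, all codimensions, and all
$\ell$.

\begin{thm}\label{thm:KS}
Let $A\to U$ be a non-isotrivial family of elliptic curves over a smooth
connected curve over $k$, and let $A^s$ be its $s$-fold fiber power. Let
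$\Xbar$ be a smooth projective compactification of $A^s$ whose boundary can
be stratified by tori. Then $AJ^r$ is surjective for all $r$ and all
$\ell\neq p$.
\end{thm}

Here a point counts as a torus of dimension 0. If $A$ is the union of the
smooth fibers of a semistable elliptic surface, Deligne's desingularization
of the fiber power is such a compactification (see \cite[\S5]{DeligneMF} and
\cite[\S\S2--3]{Scholl}). In particular the theorem covers the Kuga--Sato
varieties of every weight and every level $N\ge3$ prime to $p$.

All three results follow from Theorem~\ref{thm:main}, which treats
$H^1_c(\Bbar,\End\FF)$ for any irreducible sheaf $\FF$ cut out of a smooth
projective family over a curve $B$. We do not prove surjectivity for an
arbitrary variety, and we know of no way to bring a general one into this
form.

Several ingredients are borrowed. Using cycles in closed fibers, chosen by
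means of the Chebotarev theorem, is Schoen's strategy, and for elliptic
surfaces our cycles are his complex multiplication cycles. The formula
\eqref{eq:pairing} is a form of the one on which \cite{SS26} is based.
Graphs of Frobenius also appear in the work of Mildenhall \cite{Mildenhall}
and Flach \cite{Flach} on the symmetric square of an elliptic curve. The
fact that deformations of an irreducible representation are determined by
their traces is due to Mazur \cite[1.8]{Mazur} and Carayol \cite{Carayol}.
What we add is the observation that this last fact is dual to a surjectivity
statement for cycles, valid in any dimension and with no hypothesis on
monodromy beyond irreducibility. This allows us to use induced sheaves, and
they are what produce smooth hypersurfaces.

Section~\ref{s:simplest} explains the idea in the case of rank one. After
some preliminaries in Section~\ref{s:prelim}, we state the main theorem in
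Section~\ref{s:statement} and prove it in
Sections~\ref{s:traces}--\ref{s:end}. Section~\ref{s:monodromy} contains the
monodromy calculation needed for hypersurfaces, and
Sections~\ref{s:hyp}--\ref{s:elliptic} contain the applications.

\section{The simplest case}\label{s:simplest}

This section is only motivation. Let $B$ be a smooth connected curve over
$\F$, and let us see why the classes of closed points generate
$H^2_c(B,\Zl(1))$. The Pontryagin dual of this group consists of the
continuous homomorphisms $\xi:\pi_1(B)\to\Ql/\Zl$. Up to sign, the pairing
of $\xi$ with the class of a closed point $x$ is $\xi(Fr_x)$. If all of
these numbers vanish, then $\xi=0$ by the Chebotarev theorem.

One may think of $\xi$ as a first order deformation of the trivial
representation, and of $\xi(Fr_x)$ as the variation in the trace of
Frobenius. Now let $Y\to B$ be smooth and projective and let $\FF$ be a
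piece of its relative cohomology. Then $H^2_c(B,\End\FF(1))$ is a piece of
the cohomology of $Y\times_BY$, and its dual is the group of first order
deformations of $\FF$. Each fiber $Y_x\times Y_x$ contains the graph of
Frobenius, and the pairing of this cycle with a deformation is again the
variation in the trace of $Fr_x$. When $\FF$ is irreducible, a deformation
which changes no trace is trivial, so the graphs generate.

\section{Preliminaries on cycle classes}\label{s:prelim}

\subsection{Abel--Jacobi maps}\label{ss:AJ}
For $X$ smooth and projective over $\F$, the Hochschild--Serre spectral
sequence gives an exact sequence
\begin{equation}\label{eq:HS}
0\to H^1\bigl(\F,H^{2r-1}(\Xbar,\Zl(r))\bigr)\to H^{2r}(X,\Zl(r))
\to H^0\bigl(\F,H^{2r}(\Xbar,\Zl(r))\bigr)\to0.
\end{equation}
There are similar sequences for cohomology with compact supports and with
coefficients in a sheaf. The first term of \eqref{eq:HS} is finite by the
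Weil conjectures. A cycle is homologically trivial if its image in the last
term is zero, and then its class lies in the first term. This defines the
Abel--Jacobi map over $\F$, which is compatible with correspondences
\cite[\S2]{SS26}.

Let $T$ be a finitely generated $\Zl$-module with a continuous action of the
Galois group of $\F$. Then $H^1(\F,T)$ is the module of coinvariants of
Frobenius, so it is right exact in $T$. If no eigenvalue of Frobenius on
$T\otimes\Q$ is a root of unity, then
\begin{equation}\label{eq:limit}
\varinjlim_{\F'}H^1(\F',T)=T\otimes\Ql/\Zl,
\end{equation}
where $\F'$ runs through the finite extensions of $\F$. The map $AJ^r$ is
the limit of the Abel--Jacobi maps over these fields.

\subsection{Relative correspondences}\label{ss:corr}
Let $B$ be a smooth connected curve over $\F$, not necessarily proper or
geometrically connected. We write $\pi_Y$ for the structure map of a
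$B$-scheme $Y$, and $Fr_x$ for the geometric Frobenius at a closed point
$x\in B$.

If $Y$ and $Y'$ are smooth and projective over $B$, of pure relative
dimension, a homogeneous element of $\CH^*(Y\times_BY')$ induces a morphism
$R\pi_{Y*}\Zl\to R\pi_{Y'*}\Zl(j)[2j]$ in $D^b_c(B,\Zl)$ for the appropriate
$j$. This construction, which uses the K\"unneth formula and relative
Poincar\'e duality, is compatible with composition, base change, and the
action of correspondences on cycles (cf.\ \cite[\S1]{DM}). Morphisms in
$D^b_c(B,\Ql)$ are obtained from those in $D^b_c(B,\Zl)$ by inverting
$\ell$. Hence morphisms with $\Ql$ coefficients, and identities between
them, become integral after multiplication by non-zero integers.

\subsection{Input data and hypotheses}\label{ss:data}

\subsubsection{}\label{sss:e}
Fix a smooth projective morphism $Y\to B$ of pure relative dimension $n$.
Its geometric fibers need not be connected. Put $W=Y\times_BY$. Fix an
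idempotent correspondence $e\in\CH^n(W)\otimes\Q$ whose image on
$R\pi_{Y*}\Ql$ has the form $\FF[-i]$ with $\FF$ a lisse sheaf, and put
$\EE=\End\FF$. Under the isomorphism
\[
R\pi_{W*}\Ql(n)[2n]\cong R\mathcal{H}om(R\pi_{Y*}\Ql,R\pi_{Y*}\Ql)
\]
the operation $z\mapsto eze$ is induced by an idempotent relative
correspondence $e^\sharp$ from $W$ to itself, namely the product of $e$ and
its transpose. The image of $e^\sharp$ is $\EE$.

\subsubsection{}
Fix a smooth projective $Z\to B$ of pure relative dimension, a homogeneous
correspondence $\gamma\in\CH^*(W\times_BZ)\otimes\Q$, and a morphism
$\mu:Z\to X$ to a connected smooth projective $\F$-scheme $X$. Since $Z$ and
$X$ are smooth, there is a Gysin map $\mu_*$ from the compactly supported
cohomology of $Z$ to the cohomology of $X$. Composing the inclusion of $\EE$
with $\gamma$ and $\mu_*$ gives maps
\[
\lambda:H^2_c(B,\EE(1))\to H^{2r}(X,\Ql(r)),\qquad
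\overline\lambda:H^1_c(\Bbar,\EE(1))\to H^{2r-1}(\Xbar,\Ql(r))
\]
for an integer $r$ determined by the dimensions.

\subsubsection{}\label{sss:integral}
We call the data \emph{$\ell$-integral} if $\gamma$ and the idempotent $e$
are given with coefficients in $\Z_{(\ell)}$, and the image of $e$ on
$R\pi_{Y*}\Zl$ is $\FF_0[-i]$ with $\FF_0$ lisse and torsion-free. In that
case $\lambda$ and $\overline\lambda$ are defined with $\EE_0=\End\FF_0$ and
$\Zl$ in place of $\EE$ and $\Ql$. They come from a morphism of complexes
over $\operatorname{Spec}\F$, so they are compatible with the sequences
\eqref{eq:HS}.

\section{Statement of the main technical theorem}\label{s:statement}

\begin{thm}\label{thm:main}
Fix data as in \ref{ss:data}.
\begin{enumerate}
\item Suppose that the data are $\ell$-integral and that $\FF_0/\ell$ is an
absolutely irreducible representation of $\pi_1(B)$. Then the image of
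\[
\lambda:H^2_c(B,\EE_0(1))\to H^{2r}(X,\Zl(r))
\]
is contained in the image of $\cl^r$.
\item Suppose that $\Bbar$ is connected and that $\FF$ is an absolutely
irreducible representation of $\pi_1(\Bbar)$. Then the image of the
composite
\[
H^1_c(\Bbar,\EE(1))\xrightarrow{\ \overline\lambda\ }H^{2r-1}(\Xbar,\Ql(r))
\to H^{2r-1}(\Xbar,\Zl(r))\otimes\Ql/\Zl
\]
is contained in the image of $AJ^r$.
\end{enumerate}
\end{thm}

In part (1) irreducibility is required only for the arithmetic fundamental
group. This is what makes Theorem~\ref{thm:herm} possible.

\section{Traces of Frobenius}\label{s:traces}

\subsection{Frobenius classes}
In this section $\FF_0$ is any torsion-free lisse $\Zl$-sheaf on $B$ and
$\EE_0=\End\FF_0$. Let $\Pi=\pi_1(B)$, let $E$ be the stalk of $\EE_0$ at
the base point, and let $\rho:\Pi\to E^\times$ be the monodromy
representation of $\FF_0$. Thus $E$ is a matrix algebra over $\Zl$, on which
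$\Pi$ acts by conjugation.

For a closed point $x$, the endomorphism $\rho(Fr_x)$ commutes with $Fr_x$
and so lies in $H^0(x,\EE_0)$. Let
\[
\theta_x\in H^2_c(B,\EE_0(1))
\]
be its image under the Gysin map.

\begin{prop}\label{prop:key}
Suppose that the $\Zl$-span of $\rho(\Pi)$ contains $\ell^cE$. Then the
$\Zl$-span of the classes $\theta_x$ contains $\ell^{3c}H^2_c(B,\EE_0(1))$.
\end{prop}

\begin{proof}
The trace form identifies $\EE_0$ with its dual. By duality for curves over
finite fields \cite[II.3.3]{Milne}, applied modulo each power of $\ell$, the
Pontryagin dual of the finitely generated module $H^2_c(B,\EE_0(1))$ is
$H^1(\Pi,M)$, where $M=E\otimes\Ql/\Zl$. The composite of the Gysin map
$H^1(x,\Z/\ell^\nu)\to H^3_c(B,\Z/\ell^\nu(1))$ with the trace isomorphism
to $\Z/\ell^\nu$ is evaluation at Frobenius, up to sign. So for a continuous
cocycle $\xi:\Pi\to M$, the projection formula gives
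\begin{equation}\label{eq:pairing}
\langle\theta_x,\xi\rangle=\pm\tr\bigl(\xi(Fr_x)\rho(Fr_x)\bigr).
\end{equation}
It suffices to show that if all these pairings vanish, then $\ell^{3c}\xi$
is a coboundary.

Put $D(g)=\xi(g)\rho(g)$, and extend $\rho$ and $D$ linearly to the group
ring $\Zl[\Pi]$. The cocycle condition becomes
\[
D(ab)=D(a)\rho(b)+\rho(a)D(b).
\]
In particular $\tr D(gh)=\tr D(hg)$, so $\tr D$ is a continuous class
function on $\Pi$. It vanishes on Frobenius elements by \eqref{eq:pairing},
hence everywhere by the Chebotarev theorem.

Let $R=\rho(\Zl[\Pi])\supset\ell^cE$. If $\rho(a)=0$, then for all $b$ we
have $0=\tr D(ab)=\tr(D(a)\rho(b))$. The trace form on $E$ is perfect, so
$\ell^cD(a)=0$. Therefore $\ell^cD$ factors through a derivation
$D':R\to M$.

Let $e_{ij}$ be matrix units for $E$ and put $u_i=\ell^ce_{i1}$ and
$v_i=\ell^ce_{1i}$. These elements lie in $R$, and $\sum u_iv_i=\ell^{2c}$.
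For $a\in R$ the identity
\[
\sum_i au_i\otimes v_i=\sum_i u_i\otimes v_ia
\]
holds in $E\otimes E$, hence in its submodule $R\otimes R$. Apply the map
$u\otimes v\mapsto D'(u)v$ and set $w=\sum D'(u_i)v_i$. We obtain
$\ell^{2c}D'(a)+aw=wa$. For $a=\rho(g)$ this says that
\[
\ell^{3c}\xi(g)=w-\rho(g)w\rho(g)^{-1},
\]
as required.
\end{proof}

\section{End of the proof of the main theorem}\label{s:end}

\subsection{The cycles}\label{ss:cycles}
For a closed point $x\in B$, the fiber $Y_x$ has a Frobenius endomorphism
over the residue field of $x$. Pull-back by this endomorphism acts on the
cohomology of the geometric fiber as $Fr_x$. Let $\Gamma_x\in\CH^n(W_x)$ be
its graph, with the factors ordered so that $\Gamma_x$ induces pull-back.
The component of $\cl(\Gamma_x)$ in the summand $H^0(x,\EE)$ is then the
endomorphism $Fr_x$ of the stalk of $\FF$.

\subsection{Part (1)}
Assume that the data are $\ell$-integral. The module $H^0(x,\EE_0)$ is
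torsion-free, so by \ref{ss:cycles} the class of $e^\sharp\Gamma_x$ is the
element $Fr_x$ of the summand $H^0(x,\EE_0)$ of $H^{2n}(W_x,\Zl(n))$. The
Gysin map from $x$ to $B$ commutes with morphisms in $D^b_c(B,\Zl)$.
Writing $\mu_x$ for the restriction of $\mu$ to the smooth projective
variety $Z_x$, we get
\[
\lambda(\theta_x)=\cl^r(\mu_{x*}\gamma e^\sharp\Gamma_x).
\]
By Burnside's theorem and Nakayama's lemma, the hypothesis of
Proposition~\ref{prop:key} holds with $c=0$. So the $\theta_x$ generate the
source of $\lambda$, which proves (1).

\subsection{Part (2)}
Choose a lattice $\FF_0\subset\FF$ and put $\EE_0=\End\FF_0$. Clearing
denominators as in \ref{ss:corr}, we find morphisms
\[
R\pi_{W*}\Zl(n)[2n]\xrightarrow{\ b\ }\EE_0
\xrightarrow{\ a\ }R\pi_{Z*}\Zl(j)[2j]
\]
with the following properties. Rationally, $b$ is $N_1$ times the projection
for some integer $N_1\neq0$, and $a$ is a non-zero integer multiple of the
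restriction of $\gamma$. The composite $ab$ is induced by a correspondence
$\gamma'$ with integer coefficients. Write $\lambda_0=\mu_*a$ for the
resulting maps on integral cohomology.

Let $\F'$ be any finite extension of $\F$, and let $x$ run through the
closed points of $B_{\F'}$. As in part (1), the cycle
$z_x=\mu_{x*}\gamma'\Gamma_x\in\CH^r(X_{\F'})$ has class
$N_1\lambda_0(\theta_x)$.

By Burnside's theorem, the image of $\pi_1(\Bbar)$ spans a submodule of $E$
containing $\ell^cE$ for some $c$. Thus Proposition~\ref{prop:key} applies
to $B_{\F'}$ with $c$ independent of $\F'$. By Schur's lemma, the map
\[
\tau:H^2_c(\Bbar,\EE_0(1))\to\Zl
\]
induced by the trace has finite kernel, killed by $N_2$, say. It sends the
image of $\theta_x$ to $t_x=\deg(x)\tr(Fr_x|\FF)$, where the degree is taken
over $\F'$. The number $t_x$ is rational, because by the Lefschetz formula
$\pm\tr(Fr_x|\FF)$ is the intersection number of $e\circ\Gamma_x$ with the
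diagonal.

Now take
$u\in H^1(\F',H^1_c(\Bbar,\EE_0(1)))\subset H^2_c(B_{\F'},\EE_0(1))$ and
write $\ell^{3c}u=\sum a_x\theta_x$ with $a_x\in\Zl$. Since $u$ is
geometrically trivial, $\sum a_xt_x=0$. The $t_x$ being rational, the vector
$(a_x)$ is a $\Zl$-linear combination of integer vectors $(n_x)$ with
$\sum n_xt_x=0$. For each such vector the cycle $N_2\sum n_xz_x$ is
homologically trivial. The image of the Abel--Jacobi map over $\F'$ is a
subgroup of a finite $\ell$-group, hence a $\Zl$-submodule. It therefore
contains $N\lambda_0(u)$, where $N=\ell^{3c}N_1N_2$ does not depend on
$\F'$.

Let $L$ be the image of $H^1_c(\Bbar,\EE_0(1))$ in $H^{2r-1}(\Xbar,\Zl(r))$
modulo torsion. It is a lattice in the image of $\overline\lambda$. By right
exactness, the classes $u$ map onto $H^1(\F',L)$. Passing to the limit with
\eqref{eq:limit}, we see that the image of $AJ^r$ contains $N$ times the
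image of $L\otimes\Ql/\Zl$. The latter group is divisible, and (2) follows.
\qed

\section{Monodromy groups}\label{s:monodromy}

In this section and the next, $m\ge2$, $d\ge3$, $p\nmid2d$, and $n=m-1$. We
put $\Lambda=\Zl[1/d]$, which is either $\Zl$ or $\Ql$, and we let $\kappa$
be an algebraic closure of $\F_\ell$ or of $\Ql$ accordingly.

\subsection{Morse polynomials}\label{ss:Morse}
If the leading form of $f$ is smooth, Euler's identity shows that its
partial derivatives have no common non-trivial zero. The critical scheme of
$f$ is then finite of degree $(d-1)^m$, and it is finite and flat in
families. It follows that the Morse condition is open.

It is also non-empty. Polynomials of degree at most $d$ realize all 2-jets
at one point and all 1-jets at two points. So a degenerate critical point at
a given $x\in\A^m$ is a condition of codimension $m+1$, and two given
critical points with the same value impose $2m+1$ independent conditions.
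The points vary in dimensions $m$ and $2m$ respectively.

\subsection{The sheaves $\GG$ and $\VV$}\label{ss:sheaves}
Let $f$ be Morse with set of critical values $\Delta$, and let $U$ be a
dense open subset of $\A^1\setminus\Delta$. Let $Y\subset\P^m\times U$ be
given by $z^df(x/z)=tz^d$. It is smooth and projective over $U$ of relative
dimension $n$. The divisor $z=0$ is a constant family of smooth
hypersurfaces in $\P^{m-1}$, and its complement is $Y^\circ=f^{-1}(U)$.

Let $h$ be the hyperplane class. Its powers satisfy $\pi_{Y*}h^n=d$ and
$\pi_{Y*}h^j=0$ for $j\neq n$. Hence the correspondences
$e_j=d^{-1}h^{n-j}\times h^j$ for $0\le j\le n$ are orthogonal idempotents
in $\CH^n(Y\times_UY)[1/d]$. Put $e=1-\sum e_j$, which is equal to its
transpose. The image of $e$ on $R\pi_{Y*}\Lambda$ is $\VV[-n]$, where $\VV$
is the primitive cohomology. This is a non-zero lisse sheaf of free
$\Lambda$-modules, and cup product is a perfect pairing on it because $d$ is
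invertible in $\Lambda$.

Let $\GG$ be the lisse sheaf $R^nf_!\Lambda|_U$. Compare a fiber $Y_t$ with
its section at infinity. The restriction map on $H^j$ is surjective for
$j\ge n$, injective for $n<j<2n$, and has kernel $\VV_t$ for $j=n$. Also,
$Y_t^\circ$ is smooth and affine. It follows that
$H^j_c(Y_t^\circ,\Lambda)=0$ for $j\neq n,2n$, and that $\GG$ maps onto
$\VV$. We use this map to pull back the pairing to $\GG$.

\begin{lemma}\label{lemma:monodromy}
The representation $\VV\otimes\kappa$ of $\pi_1(\Ubar)$ is irreducible, and
the points of $\A^1_k$ at which it is ramified are exactly those of
$\Delta$. The coinvariants of $\pi_1(\Ubar)$ on $\GG$ are zero.
\end{lemma}

\begin{proof}
We may assume $U=\A^1\setminus\Delta$. We claim that the stalk of $\GG$ is
spanned by a set $\Xi$ of vanishing cycles forming a single monodromy orbit
up to sign, and that inertia at each point of $\Delta$ acts through the
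closed subgroup generated by a transformation
\[
T_\delta(v)=v\pm\langle v,\delta\rangle\delta,\qquad\delta\in\Xi.
\]

Over $\C$ this is classical. For small $\epsilon$ the polynomial
$\epsilon^df(x/\epsilon)$ is a Morse deformation of the isolated singularity
defined by the leading form of $f$. Its affine fibers near $0$ are
transverse to all spheres of radius at least 1, so the smooth ones are
identified with the Milnor fiber, compatibly with monodromy. The claim then
amounts to the Picard--Lefschetz formula, the fact that vanishing cycles
generate the homology of the Milnor fiber, and the fact that the monodromy
group permutes them transitively up to sign \cite[Chaps.~1--3]{AGV}.

In characteristic $p$, lift $f$ to the Witt vectors of $k$. The critical
values lift to disjoint sections of the affine line, and $\GG$ extends to a
lisse sheaf on their complement. By Abhyankar's lemma it is tame along these
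sections and at infinity. The specialization map from the geometric
fundamental group in characteristic zero to the tame fundamental group of
$\Ubar$ is surjective and respects inertia groups \cite[XIII, \S2]{SGA1}.
This proves the claim.

Since $\Xi$ is one orbit up to sign and spans $\VV\neq0$, each
$\delta\in\Xi$ has non-zero image in $\VV\otimes\kappa$. The pairing on
$\VV$ being perfect, there is a $v$ in the stalk of $\GG$ with
$\langle v,\delta\rangle=1$. Thus $T_\delta$ is non-trivial on
$\VV\otimes\kappa$, and $\delta=\pm(T_\delta-1)v$ vanishes in the
coinvariants of $\GG$. Finally, a non-zero invariant subspace of
$\VV\otimes\kappa$ pairs non-trivially with some $\delta$. It then contains
$\delta$, hence all of $\Xi$, and so it is the whole space.
\end{proof}

\section{Application to hypersurfaces}\label{s:hyp}

\subsection{Hypersurfaces as fiber products}\label{ss:fp}
Let $f$ and $g$ be Morse polynomials of degree $d$ over $\F$ with no common
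critical value. Let $X\subset\P^{2m}$ be the closure of the affine
hypersurface $X^a$ given by $f(x)=g(y)$. Then $X^a$ is smooth, and so is the
section at infinity $X_\infty$, by the remark on leading forms in
\ref{ss:Morse}. So $X$ is smooth, of dimension $2n+1=2m-1$.

Let $U\subset\A^1$ be a dense open subset avoiding all the critical values.
Let $Y,\GG,\VV$ be attached to $f$ and $Y',\GG',\VV'$ to $g$ as in
\ref{ss:sheaves}. Put $W_1=Y\times_UY'$ and
$W^\circ=Y^\circ\times_UY'^\circ$. Then $W^\circ$ is open in both $W_1$ and
$X$. The resulting rational map from $W_1$ to $X$ is
\[
\bigl((x:z),(y:z')\bigr)\mapsto(z'x:zy:zz').
\]
Its base scheme is $z=z'=0$, which is smooth over $U$. Blowing it up gives
a smooth projective $U$-scheme $Z$ with morphisms $\nu:Z\to W_1$ and
$\mu:Z\to X$.

The projectors for $Y$ and $Y'$ cut out the direct summand
$(\VV\otimes\VV')[-2n]$ of $R\pi_{W_1*}\Lambda$. Restricting $\mu_*\nu^*$ to
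it gives maps
\begin{align*}
\lambda_1&:H^2_c(U,\VV\otimes\VV'(m))\to H^{2m}(X,\Lambda(m)),\\
\overline\lambda_1&:H^1_c(\Ubar,\VV\otimes\VV'(m))\to
H^{2m-1}(\Xbar,\Lambda(m)).
\end{align*}

\begin{prop}\label{prop:onto}
The map $\overline\lambda_1$ is surjective.
\end{prop}

\begin{proof}
We work over $k$ and drop bars and Tate twists. Complete the trace map of
$f:\A^m\to\A^1$ to a distinguished triangle
\[
K\to Rf_!\Lambda\to\Lambda[-2n]\to K[1],
\]
and define $K'$ similarly from $g$. The trace map becomes an isomorphism on
applying $R\Gamma_c(\A^1,-)$, so $R\Gamma_c(\A^1,K)=0$.

We first check that $K$ is concentrated in degree $n$. Away from the
critical values, $K=\GG[-n]$ by \ref{ss:sheaves}. So the cohomology sheaves
$\HH^j(K)$ with $j\neq n$ have finite support. Moreover
$H^2_c(\A^1,\HH^n(K))$ is the group of coinvariants of $\GG$, which vanishes
by Lemma~\ref{lemma:monodromy}. The spectral sequence with terms
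$H^a_c(\A^1,\HH^j(K))$ therefore degenerates. Its abutment is zero, so
$\HH^j(K)=0$ for $j\neq n$. The same holds for $K'$.

By the K\"unneth formula,
$R\Gamma_c(X^a,\Lambda)=R\Gamma_c(\A^1,Rf_!\Lambda\otimes Rg_!\Lambda)$,
tensor products being derived. Consider the maps
\begin{multline}\label{eq:chain}
H^{2n+1}_c(U,K\otimes K')\to H^{2n+1}_c(\A^1,K\otimes K')\\
\to H^{2n+1}_c(X^a,\Lambda)\to H^{2n+1}(X,\Lambda).
\end{multline}
The first is surjective because the stalks of $K\otimes K'$ vanish above
degree $2n$. For the second, the cone of
$K\otimes K'\to Rf_!\Lambda\otimes Rg_!\Lambda$ is a successive extension of
$K[-2n]$, $K'[-2n]$, and $\Lambda[-4n]$. Its compactly supported cohomology
is thus concentrated in degree $4n+2$, and the second map is surjective. So
is the third, since the smooth hypersurface $X_\infty$ has even dimension
and hence no odd cohomology.

The composite \eqref{eq:chain} factors through extension by zero from
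$W^\circ$ to $X$. This is the same as extension by zero from $W^\circ$ to
$W_1$ followed by $\mu_*\nu^*$. It remains to see that the map
$K|_U\to R\pi_{Y*}\Lambda$ lands in the summand $\VV[-n]$, and likewise for
$K'$. Up to a unit, its component in the image of $e_j$ is cup product with
$h^{n-j}$ followed by the trace. For $j<n$ this vanishes because
$h|_{Y^\circ}=0$. For $j=n$ it vanishes by the definition of $K$.
\end{proof}

\subsection{Passage to a fiber square}\label{ss:square}
We treat Theorems~\ref{thm:hyp} and \ref{thm:herm} together. In the first
case let $g=\alpha f+\beta$. In the second let $g=f^\sigma$, and let $\phi$
be the involution of the scheme $\A^1_\F$ which fixes $t$ and acts on $\F$
by $\sigma$. In both cases $\phi$ generates a finite group $G$.

Choose $U$ as in \ref{ss:fp}, stable under $G$ and small enough that $G$
acts freely on it. Put $B=U/G$. This is a smooth connected curve, over $\F$
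in the first case and over $\F_q$ in the second, and $U\to B$ is a finite
\'etale Galois cover.

Regard $Y$ as a scheme over $B$. Then $W=Y\times_BY$ is a disjoint union
indexed by $G$. The piece indexed by the identity is $Y\times_UY$. The piece
indexed by $\phi$ is $W_1$, because $Y$ with the structure map
$\phi\circ t$ is isomorphic over $U$ to $Y'$. Extend $e$ by zero from
$Y\times_UY$ to $W$. The sheaf which it cuts out is the direct image of
$\VV$ on $B$, that is, the representation of $\pi_1(B)$ induced from $\VV$.

The translates of $\Delta$ under $G$ are pairwise distinct by hypothesis. By
Lemma~\ref{lemma:monodromy}, the $G$-conjugates of $\VV\otimes\kappa$ are
therefore irreducible and pairwise non-isomorphic on $\Ubar$. By Mackey's
criterion the induced representation is irreducible over $\kappa$. In the
case of Theorem~\ref{thm:hyp}, $\Ubar\to\Bbar$ is still a connected
$G$-cover, so it is even irreducible as a representation of $\pi_1(\Bbar)$.

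Take $Z$ and $\mu$ from \ref{ss:fp}, and let $\gamma$ be pull-back along
$Z\to W_1\subset W$. We now have data as in \ref{ss:data}, and they are
$\ell$-integral if $\ell\nmid d$. (In the second case we view $X$ as a
scheme over $\F_q$ when applying Theorem~\ref{thm:main}(1); this changes
neither the source nor the target of $\cl^m$.) The correspondence $e^\sharp$
preserves each piece of $W$, and on $W_1$ it cuts out $\VV\otimes\VV'$. Thus
$\lambda_1$ is the restriction of $\lambda$ to a direct summand. In the
first case the same holds for $\overline\lambda_1$ and $\overline\lambda$.

\subsection{Proof of Theorems~\ref{thm:hyp}(a),(b) and \ref{thm:herm}}
Suppose $\ell\nmid pd$. Each group $H^{2r}(\Xbar,\Zl(r))$ is generated by a
power of the hyperplane class, and $H^{2r-1}(\Xbar,\Zl)=0$ unless $r=m$. By
\eqref{eq:HS} we need only show that
$H^1(\F,H^{2m-1}(\Xbar,\Zl(m)))$ lies in the image of $\cl^m$. By
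Proposition~\ref{prop:onto} and right exactness, it lies in the image of
$\lambda_1$. By \ref{ss:square} and Theorem~\ref{thm:main}(1), that image is
contained in the image of $\cl^m$. This proves the assertions about $\cl^r$.

Theorem~\ref{thm:hyp}(b) follows in the same way from
Proposition~\ref{prop:onto} and Theorem~\ref{thm:main}(2), whether or not
$\ell$ divides $d$.

For the density statement, let $P$ be the affine space of polynomials of
degree at most $d$. Pairs of Morse polynomials of degree $d$ without a
common critical value form a dense open subset of $P\times P$; to get one
such pair, add a general constant to a Morse polynomial. A linear change of
coordinates over $\F_{q^2}$ carries the set of all pairs $(f,f^\sigma)$ to
$\F_q^{2\dim P}$, and no non-zero polynomial of degree less than $q$
vanishes on that set. Hence, for $q$ large, these pairs meet any given dense
open subset of $P\times P$. \qed

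\subsection{Proof of Theorem~\ref{thm:hyp}(c)}
Among Morse polynomials, the condition that the $G$-translates of $\Delta$
be pairwise disjoint is open. It holds for $uf+v$ when $f$ is Morse and
$(u,v)\in k^2$ is general. Indeed, for $\psi\in G\setminus\{1\}$ and
$c,c'\in\Delta$, the equation $\psi(uc+v)=uc'+v$ does not hold identically
in $(u,v)$. So the hypotheses of the theorem hold on a dense open subset of
$P$.

Put $H=H^{2m-1}(\Xbar,\Ql(m))$, and let $H_{\mathrm{alg}}\subset H$ be the
sum of the images of the groups $H^1(C,\Ql(1))$ under correspondences from
smooth projective curves $C$ over $k$. The map $AJ^m$ sends algebraically
trivial cycles into the image of $H_{\mathrm{alg}}$. By part (b),
$\Griff^m(\Xbar)$ therefore has $(\Ql/\Zl)^b$ as a quotient, where
$b=\dim H/H_{\mathrm{alg}}$. We must show that $b>0$ for general $f$.

We use Katz's congruence \cite{Katz}. For a hypersurface
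$X_0\subset\P^{2m}$ over $\F_q$, possibly singular or non-reduced, it says
that the zeta function satisfies
\begin{equation}\label{eq:Katz}
Z(X_0,T)\equiv
\frac{\det\bigl(1-TF_q\,|\,H^{2m-1}(X_0,\OO)\bigr)}{1-T}\pmod p,
\end{equation}
where $F_q$ is the $q$-th power map.

Suppose $b=0$. Choose a finite field $\F_q$ over which $X$ and finitely many
correspondences spanning $H$ are defined. Every eigenvalue of Frobenius on
$H^{2m-1}(\Xbar,\Ql)$ is then $q^{m-1}$ times an algebraic integer, and in
particular is divisible by $q$. It follows that $Z(X,T)\equiv1/(1-T)$ modulo
$p$, so Frobenius is nilpotent on $H^{2m-1}(X,\OO)$.

Nilpotence is a closed condition in the family of hypersurfaces
\[
z^d\bigl(f(x/z)-\alpha f(y/z)-\beta\bigr)=0
\]
parameterized by the non-constant $f\in P$, and it does not involve $\ell$.
So it is enough to find one member $X_0$ of this family where it fails. By
\eqref{eq:Katz}, it suffices that $\#X_0(\F_q)\not\equiv1\pmod p$.

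Take $f=(x_1\cdots x_m)^2+c$, with $c$ chosen so that
$\beta'=\beta+(\alpha-1)c\neq0$. This is possible since
$\phi\neq\mathrm{id}$. Because $d>2m$, the hypersurface $X_0$ contains the
hyperplane $z=0$, whose number of points is $1$ modulo $p$. For every
$s\in\F_q$, the number of solutions of $x_1\cdots x_m=s$ is congruent to
$(-1)^{m-1}$ modulo $p$. The number of affine points of $X_0$ is thus
congruent to the number of solutions of $s^2-\alpha s'^2=\beta'$. That
number is $q-\chi(\alpha)$, where $\chi$ is the quadratic character. Hence
$\#X_0(\F_q)\equiv1-\chi(\alpha)\not\equiv1\pmod p$. \qed

\section{Application to elliptic curves}\label{s:elliptic}

We prove Theorem~\ref{thm:KS}. Choose a finite field $\F$ over which $A$,
$U$, $\Xbar$, and the stratification are defined, and from now on let $A$,
$U$, and $X$ denote the models over $\F$. Put $\VV=R^1\pi_{A*}\Ql$. Since
$A$ is not isotrivial, the geometric monodromy group of $\VV$ is Zariski
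dense in $\mathrm{SL}_2$ \cite[3.5.5]{WeilII}.

\subsection{Reduction to even tensor powers}\label{ss:even}
The boundary of $A^s$ in $X$ is stratified by tori, so all eigenvalues of
Frobenius on its cohomology have even weight. The group $H^{2r-1}(\Xbar,\Ql)$
is pure of odd weight, so its restriction to the boundary is zero. Therefore
\[
H^{2r-1}_c(\overline{A^s},\Ql)\to H^{2r-1}(\Xbar,\Ql)
\]
is surjective.

There are orthogonal idempotent relative correspondences on $A$, with
rational coefficients, which decompose $R\pi_{A*}\Ql$ as
$\Ql\oplus\VV[-1]\oplus\Ql(-1)[-2]$; see \cite{DM}. Their products decompose
$R\pi_{A^s*}\Ql$ into summands $\VV^{\otimes u}(-v)[-u-2v]$. If $u$ is odd,
then $\VV^{\otimes u}$ has no geometric invariants or coinvariants, so such
a summand contributes only to cohomology of even degree. It follows that
$H^{2r-1}_c(\overline{A^s},\Ql(r))$ is a direct sum of groups of the form
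\[
H^1_c\bigl(\Ubar,\VV^{\otimes2j}(j+1)\bigr),\qquad j\ge0,
\]
each included by means of a relative correspondence.

\subsection{Proof of Theorem~\ref{thm:KS}}
Fix one of these summands. Let $B=U$ and $Y=A^j$, where $A^0=U$. Let $e$ be
the product of the projector onto $\VV^{\otimes j}[-j]$ with the idempotent
of $\Q[S_j]$ attached to the sign character. By the sign rule in the
K\"unneth formula, $e$ cuts out $\FF=\Sym^j\VV$. This sheaf is absolutely
irreducible on $\Ubar$.

The Clebsch--Gordan formula gives
\[
\EE=\End\FF\cong\bigoplus_{i=0}^j\Sym^{2i}\VV(i),
\]
and every irreducible constituent of $\VV^{\otimes2j}(j)$ occurs here. So
$\VV^{\otimes2j}(j)$ is the sum of the images of finitely many maps from
$\EE$, all arising from maps of rational representations of
$\mathrm{GL}_2$. By the first fundamental theorem of invariant theory, such
maps are rational linear combinations of composites of permutations of the
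factors, the pairing $\VV\otimes\VV\to\Ql(-1)$, and its dual. These are
induced by graphs of permutations and by the diagonal of $A$. Each of our
maps is therefore induced by a relative correspondence.

Follow each of them by the inclusion of the summand fixed above, to get a
correspondence $\gamma$ from $Y\times_UY$ to $Z=A^s$. Let $\mu:Z\to X$ be
the open immersion. By \ref{ss:even}, as the summand and $\gamma$ vary, the
images of the maps $\overline\lambda$ span $H^{2r-1}(\Xbar,\Ql(r))$.
Theorem~\ref{thm:main}(2) applies to each of them, and so $AJ^r$ is
surjective. \qed

\end{document}
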